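\documentclass[reqno,centertags,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,bm}
\usepackage[a4paper,margin=3.2cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\bn}{\bm{n}}
\newcommand{\bmm}{\bm{m}}
\newcommand{\be}{\bm{e}}
\newcommand{\wt}{\widetilde}

\begin{document}

\title[Szeg\H{o} mapping and Geronimus relations]{A short proof of the Szeg\H{o} mapping
theorem and the Geronimus relations for multiple orthogonality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Kozhan and Vaktn\"as that links
Laurent multiple orthogonal polynomials on the unit circle to multiple orthogonal
polynomials on the real line. It holds for arbitrary symmetric moment functionals.

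The proof rests on the symmetrization $f(z)\mapsto f(z)+f(1/z)$. Applied to solutions of a
moment problem, it transfers normality from the circle to the line one index at a time.
Applied to an expansion of the real-line polynomial, it produces the nearest neighbour
recurrence together with the Geronimus relations for its coefficients. We also include a
short proof of the type II two-point Hermite--Pad\'e characterization.
\end{abstract}

\maketitle

\section{Introduction}

Multiple orthogonal polynomials on the unit circle go back to M\'inguez and Van
Assche~\cite{MV}, and their recurrence relations were found in~\cite{CDO,KVSzego}. A link
with the older theory on the real line was obtained by Kozhan and Vaktn\"as~\cite{KV}, who
extended the Szeg\H{o} mapping and the Geronimus relations to a family of Laurent
polynomials with two multi-indices. The aim of this paper is a simpler proof of that result.

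We recall the setting on the line in Section~\ref{ss:line}, the setting on the circle in
Section~\ref{ss:circle}, and the classical link between them in Section~\ref{ss:classical}.
Section~\ref{ss:summary} describes the results and compares the proof with earlier work.

\subsection{Orthogonality on the real line}\label{ss:line}

Let $\N=\{0,1,2,\dots\}$. For $\bn\in\N^r$ put $|\bn|=n_1+\dots+n_r$, and let
$\be_1,\dots,\be_r$ be the unit vectors. Given linear functionals $\bm M=(M_1,\dots,M_r)$
on $\C[x]$, the type II multiple orthogonal polynomial $P_{\bn}$ is monic of degree $|\bn|$
and satisfies
\begin{equation}\label{eq:orthR}
M_j[P_{\bn}\,x^k]=0,\qquad 0\le k\le n_j-1,\quad 1\le j\le r.
\end{equation}
The index $\bn$ is \emph{normal} if there is exactly one such polynomial, and $\bm M$ is
\emph{perfect} if all indices are normal. A perfect system has the nearest neighbour
recurrence~\cite{VA}
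\begin{equation}\label{eq:nnr}
xP_{\bn}=P_{\bn+\be_j}+b_{\bn,j}P_{\bn}+\sum_{\ell:\,n_\ell\ge1}a_{\bn,\ell}P_{\bn-\be_\ell}.
\end{equation}

\subsection{Orthogonality on the unit circle}\label{ss:circle}

Let $\bm L=(L_1,\dots,L_r)$ be linear functionals on $\C[z,z^{-1}]$, for instance integrals
against measures on the unit circle. For $\bn,\bmm\in\N^r$, the Laurent multiple orthogonal
polynomial of~\cite{KV} has the form
\begin{equation}\label{eq:form}
\Phi_{\bn;\bmm}(z)=z^{|\bn|}+\dots+\alpha_{\bn;\bmm}z^{-|\bmm|}
\end{equation}
and is a solution $f$ of
\begin{equation}\label{eq:orthT}
L_j[f z^{-k}]=0,\qquad -m_j\le k\le n_j-1,\quad 1\le j\le r.
\end{equation}
We call \eqref{eq:orthT} the \emph{relations of $(\bn;\bmm)$}. The pair $(\bn;\bmm)$ is
\emph{normal} if there is exactly one solution of the form~\eqref{eq:form}. In particular
$\Phi_{\bm0;\bm0}=1$ and $\alpha_{\bm0;\bm0}=1$. For a single measure,
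$\Phi_{n;m}=z^{-m}\Phi_{n+m}$, where $\Phi_k$ is the usual monic orthogonal polynomial, and
$\alpha_{n;m}$ is the Verblunsky coefficient $\alpha_{n+m}=\Phi_{n+m}(0)$.

\subsection{Szeg\H{o} mapping and Geronimus relations}\label{ss:classical}

Take a measure on the circle that has infinite support and is invariant under
$z\mapsto1/z$, and push it to $[-2,2]$ by $x=z+z^{-1}$. Szeg\H{o}~\cite{Sz} expressed the
orthogonal polynomials of the image as
\[
P_n(z+z^{-1})=\frac{z^{-n}\Phi_{2n}(z)+z^{n}\Phi_{2n}(1/z)}{1+\alpha_{2n}},
\]
and Geronimus~\cite{Ge} computed the coefficients in~\eqref{eq:nnr}:
\[
a_n=(1+\alpha_{2n-2})(1-\alpha_{2n-1}^2)(1-\alpha_{2n}),\qquad
b_n=(1-\alpha_{2n})\alpha_{2n-1}-(1+\alpha_{2n})\alpha_{2n+1}.
\]
See~\cite[Ch.~13]{Si} for several proofs.

\subsection{Summary of main results}\label{ss:summary}

Suppose that $L_j[z^k]=L_j[z^{-k}]$ for all $j,k$, and put $M_j[x^k]=L_j[(z+z^{-1})^k]$.
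The main result of~\cite{KV}, Theorems~10.2 and~10.3 there, assumes that
\begin{equation}\tag{H}\label{eq:H}
(\bn;\bn)\text{ and }(\bn+\be_j;\bn)\text{ are normal for all }\bn\in\N^r,\ 1\le j\le r.
\end{equation}
It concludes that $\bm M$ is perfect and that the formulas of Szeg\H{o} and Geronimus have
analogues for $\bm L$ and $\bm M$. Condition~\eqref{eq:H} was later verified for Angelesco
and AT systems~\cite{KVZeros}. We prove the whole result as Theorems~\ref{thm:szego}
and~\ref{thm:ger}, using only linear algebra.

In~\cite{KV}, perfectness is deduced from a Heine-type determinantal formula and a
perfectness criterion~\cite[Thm~2.19]{KVChr}. Here we read normality as \emph{solvability}
of a moment problem, and observe that the symmetrization of a solution on the circle is a
solution on the line. This needs no determinants and no induction. It also gives a local
statement: normality of one pair $(\bn;\bn-\be_j)$ implies normality of $\bn$.

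For the Geronimus relations, \cite{KV} treats $a_{\bn,j}$ as a ratio of moments and
$b_{\bn,j}$ as a difference of subleading coefficients. These are then evaluated by means of
the Szeg\H{o} recurrences, the compatibility relations and their consequences. We instead
symmetrize one expansion of $P_{\bn}$, formula~\eqref{eq:key}. The outcome is the
recurrence~\eqref{eq:nnr} itself, with both coefficients displayed. The resulting formula
for $b_{\bn,j}$ also covers the boundary case $n_j=0$.

Several ingredients are known. Symmetrization is Szeg\H{o}'s idea, and
Lemma~\ref{lem:fold} is the standard argument of~\cite[Thm~13.1.5]{Si}. It was used for
multiple orthogonality in~\cite{KV} and, with normality assumed on both sides, in an earlier
arXiv version of~\cite{KVAng}. For $r=1$, Killip and Nenciu~\cite{KN} obtained the
Geronimus relations by restricting multiplication by $z+z^{-1}$ to symmetric functions, and
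Section~\ref{s:ger} is in that spirit. The Laurent identities \eqref{eq:rhogamma},
\eqref{eq:id1}, \eqref{eq:id2}, \eqref{eq:id3} are special cases of recurrences
in~\cite[Sect.~5--7]{KV}. We check them directly from orthogonality, in the manner
of~\cite{KVSzego}; this possibility is noted for~\eqref{eq:id1} in~\cite[Sect.~7]{KV}.

Section~\ref{s:HP}, which is not used later, shortens the proof of the other result
announced in the title of~\cite{KV}, the Hermite--Pad\'e characterization of
$\Phi_{\bn;\bmm}$.

\section{Orthogonality Relations and Normality}\label{s:normal}

Write $\Lambda[p,q]=\operatorname{span}\{z^k:p\le k\le q\}$, which is $\{0\}$ if $p>q$, and
let $f_k$ be the coefficient of $z^k$ in $f$. Both notions of normality concern square
linear systems. Thus $(\bn;\bmm)$ is normal if and only if the map
\begin{equation}\label{eq:mapT}
\Lambda[-|\bmm|,|\bn|-1]\to\C^{|\bn|+|\bmm|},\qquad
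f\mapsto\big(L_j[fz^{-k}]\big)_{1\le j\le r,\ -m_j\le k<n_j},
\end{equation}
is bijective. (Its matrix is called $T_{\bn;\bmm}$ in~\cite{KV}.) Likewise $\bn$ is normal
for $\bm M$ if and only if the map
\begin{equation}\label{eq:mapR}
\{Q\in\C[x]:\deg Q<|\bn|\}\to\C^{|\bn|},\qquad
Q\mapsto\big(M_j[Qx^k]\big)_{1\le j\le r,\ 0\le k<n_j},
\end{equation}
is bijective. Injectivity gives the following \emph{uniqueness principle}. If $(\bn;\bmm)$
is normal and $f\in\Lambda[-|\bmm|,|\bn|]$ satisfies its relations, then
$f=f_{|\bn|}\Phi_{\bn;\bmm}$. The same holds for $P_{\bn}$ among polynomials of degree at
most $|\bn|$.

For a perfect system, the identity~\eqref{eq:nnr} determines its coefficients. Indeed,
$b_{\bn,j}$ is fixed by the coefficient of $x^{|\bn|}$. The functional
$Q\mapsto M_\ell[Qx^{n_\ell-1}]$ then fixes $a_{\bn,\ell}$: it annihilates $P_{\bn-\be_i}$
for $i\ne\ell$, but not $P_{\bn-\be_\ell}$, since \eqref{eq:mapR} is injective.

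\section{The Two-Point Hermite--Pad\'e Problem of Type II}\label{s:HP}

In this section the functionals are arbitrary and act in the variable $w$. Define the formal
series
\[
F_j^{(0)}=L_j[1]+2\sum_{k\ge1}L_j[w^{-k}]z^k,\qquad
F_j^{(\infty)}=-L_j[1]-2\sum_{k\ge1}L_j[w^{k}]z^{-k}.
\]

\begin{thm}[{\cite[Thm~3.1]{KV}}]\label{thm:HP}
Let $\bn,\bmm\in\N^r$ and $f\in\Lambda[-|\bmm|,|\bn|]$. There are Laurent polynomials
$\Psi_1,\dots,\Psi_r$ with
\begin{equation}\label{eq:HP}
fF_j^{(0)}+\Psi_j=\mathcal O(z^{n_j})\ \ (z\to0),\qquad
fF_j^{(\infty)}+\Psi_j=\mathcal O(z^{-m_j-1})\ \ (z\to\infty)
\end{equation}
if and only if $f$ satisfies~\eqref{eq:orthT}. In that case
$\Psi_j\in\Lambda[-|\bmm|,|\bn|]$ and
\begin{equation}\label{eq:Psi}
\Psi_j(z)=L_j\Big[\frac{w+z}{w-z}\big(f(w)-f(z)\big)\Big]+L_j[f(w)].
\end{equation}
\end{thm}

\begin{proof}
Fix $j$. Let $\Psi$ be the Laurent polynomial on the right of~\eqref{eq:Psi}, and let
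$d_k=L_j[f(w)w^{-k}]$. As in~\cite{KV}, expand $(w+z)/(w-z)$ first as
$1+2\sum_{k\ge1}(z/w)^k$ and then as $-1-2\sum_{k\ge1}(w/z)^k$. This gives
\[
fF_j^{(0)}+\Psi=2\sum_{k\ge0}d_kz^k,\qquad fF_j^{(\infty)}+\Psi=-2\sum_{k<0}d_kz^k .
\]
The first identity shows that $\Psi$ has no powers below $z^{-|\bmm|}$, and the second that
it has none above $z^{|\bn|}$. If $\Psi_j$ satisfies~\eqref{eq:HP}, then $\Psi_j-\Psi$ has
no negative powers by the first identity and no nonnegative powers by the second. So
$\Psi_j=\Psi$. For this choice, \eqref{eq:HP} says exactly that $d_k=0$ for
$-m_j\le k\le n_j-1$.
\end{proof}

\section{Szeg\H{o} Mapping}\label{s:szego}

From now on $x=z+z^{-1}$, and
\[
\wt f(z)=f(1/z),\qquad Sf=f+\wt f .
\]
We assume that $L_j[\wt f\,]=L_j[f]$ for all $f$ and $j$, and we let $M_j$ be the
restriction of $L_j$ to $\C[x]$. This is the system $\bm M$ of Section~\ref{ss:summary}.

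If $f\in\Lambda[-N,N]$, then $Sf$ is a polynomial in $x$ of degree at most $N$, and its
coefficient of $x^N$ is $f_N+f_{-N}$. Since $\wt x=x$,
\begin{equation}\label{eq:fold}
M_j[(Sf)\,x^k]=2L_j[fx^k].
\end{equation}
For $\bn\in\N^r$ write $N=|\bn|$ and
\[
W_{\bn}=\big\{f\in\Lambda[-N,N]:\ L_j[fz^{-k}]=0\text{ for }|k|<n_j,\ 1\le j\le r\big\}.
\]

\begin{lem}\label{lem:fold}
If $\bn$ is normal for $\bm M$ and $f\in W_{\bn}$, then $Sf=(f_N+f_{-N})P_{\bn}$.
\end{lem}

\begin{proof}
For $0\le k<n_j$ we have $x^k\in\Lambda[-n_j+1,n_j-1]$. By~\eqref{eq:fold}, $Sf$ therefore
satisfies the relations~\eqref{eq:orthR}, and the uniqueness principle applies.
\end{proof}

\begin{thm}\label{thm:szego}
Let $\bn\in\N^r$ and $1\le j\le r$.
\begin{enumerate}
\item[(i)] If $n_j\ge1$ and $(\bn;\bn-\be_j)$ is normal, then $\bn$ is normal for $\bm M$ and
\begin{equation}\label{eq:sz1}
P_{\bn}(z+z^{-1})=\Phi_{\bn;\bn-\be_j}(z)+\Phi_{\bn;\bn-\be_j}(1/z).
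\end{equation}
\item[(ii)] If $\bn$ is normal for $\bm M$, and $(\bn;\bn)$ and $(\bn+\be_j;\bn)$ are normal,
then $\alpha_{\bn;\bn}\ne-1$ and
\begin{equation}\label{eq:sz2}
P_{\bn}(z+z^{-1})=\frac{\Phi_{\bn;\bn}(z)+\Phi_{\bn;\bn}(1/z)}{1+\alpha_{\bn;\bn}}.
\end{equation}
\end{enumerate}
In particular, under~\eqref{eq:H} the system $\bm M$ is perfect, $\alpha_{\bn;\bn}\ne-1$ and
\eqref{eq:sz2} hold for every $\bn$, and \eqref{eq:sz1} holds whenever $n_j\ge1$.
\end{thm}

\begin{proof}
(i) The map~\eqref{eq:mapT} for $(\bn;\bn-\be_j)$ is onto. So we may choose
$f\in\Lambda[-N+1,N-1]$ with arbitrarily prescribed values $L_\ell[fz^{-k}]$, $|k|<n_\ell$,
$1\le\ell\le r$. Since $1,x,\dots,x^{n_\ell-1}$ are linearly independent in
$\Lambda[-n_\ell+1,n_\ell-1]$, we may also prescribe all the values $L_\ell[fx^k]$,
$0\le k<n_\ell$. The polynomial $Q=\frac12Sf$ has degree less than $N$, and
$M_\ell[Qx^k]=L_\ell[fx^k]$ by~\eqref{eq:fold}. Hence the map~\eqref{eq:mapR} is onto, and
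so bijective. Formula~\eqref{eq:sz1} is Lemma~\ref{lem:fold} for $f=\Phi_{\bn;\bn-\be_j}$.

(ii) Let $\Phi=\Phi_{\bn;\bn}$. Lemma~\ref{lem:fold} gives
$S\Phi=(1+\alpha_{\bn;\bn})P_{\bn}$. Suppose that $\alpha_{\bn;\bn}=-1$. Then $S\Phi=0$.
As $x^{n_j}-z^{-n_j}\in\Lambda[-n_j+1,n_j]$, the relations of $(\bn;\bn)$
and~\eqref{eq:fold} give
\[
L_j[\Phi z^{-n_j}]=L_j[\Phi x^{n_j}]=0 .
\]
So $\Phi\neq0$ is in the kernel of the map~\eqref{eq:mapT} for $(\bn+\be_j;\bn)$, a
contradiction.

The last assertion follows because $\bm0$ is always normal and \eqref{eq:H} covers every
pair $(\bn;\bn-\be_j)$ with $n_j\ge1$.
\end{proof}

\section{Geronimus Relations}\label{s:ger}

Assume~\eqref{eq:H}. The substitution $f\mapsto z^{-1}\wt f$ turns the map~\eqref{eq:mapT}
for $(\bn;\bmm)$ into the one for $(\bmm;\bn)$, with $k$ replaced by $-1-k$. Hence the pairs
$(\bn;\bn+\be_j)$ are normal too.

Fix $\bn$, let $J=\{\ell:n_\ell\ge1\}$, and abbreviate
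\[
\Phi=\Phi_{\bn;\bn},\qquad U_\ell=\Phi_{\bn+\be_\ell;\bn}\ \ (1\le\ell\le r),\qquad
H_\ell=z\Phi_{\bn-\be_\ell;\bn}\ \ (\ell\in J),
\]
with $\alpha=\alpha_{\bn;\bn}$ and $\alpha_\ell^{\pm}=\alpha_{\bn\pm\be_\ell;\bn}$. The
following table restates \eqref{eq:form} and~\eqref{eq:orthT} for these polynomials.
\[
\renewcommand{\arraystretch}{1.35}
\begin{array}{c|l|l}
f&\text{form}&L_i[fz^{-k}]=0\text{ for}\\ \hline
\Phi&z^N+\dots+\alpha z^{-N}&-n_i\le k\le n_i-1\\
\wt\Phi&\alpha z^N+\dots+z^{-N}&-n_i+1\le k\le n_i\\
U_\ell&z^{N+1}+\dots+\alpha_\ell^+z^{-N}&-n_i\le k\le n_i-1+\delta_{i\ell}\\
H_\ell&z^N+\dots+\alpha_\ell^-z^{-N+1}&-n_i+1\le k\le n_i-\delta_{i\ell}\\
\wt H_\ell&\alpha_\ell^-z^{N-1}+\dots+z^{-N}&-n_i+\delta_{i\ell}\le k\le n_i-1
\end{array}
\]
All of them except $U_\ell$ lie in $W_{\bn}$. By Lemma~\ref{lem:fold} and~\eqref{eq:sz1},
\begin{equation}\label{eq:images}
S\Phi=S\wt\Phi=(1+\alpha)P_{\bn},\qquad SH_\ell=S\wt H_\ell=P_{\bn},\qquad
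SU_\ell=P_{\bn+\be_\ell}.
\end{equation}

\begin{lem}\label{lem:basis}
The numbers $g_\ell=L_\ell[H_\ell z^{-n_\ell}]$, $\ell\in J$, are nonzero. Every
$f\in W_{\bn}$ has a unique expansion in $\wt\Phi$ and the $H_\ell$, namely
\begin{equation}\label{eq:expand}
f=f_{-N}\wt\Phi+\sum_{\ell\in J}\frac{L_\ell[fz^{-n_\ell}]}{g_\ell}\,H_\ell .
\end{equation}
\end{lem}

\begin{proof}
Let $h\in W_{\bn}$. If the numbers $h_{-N}$ and $L_\ell[hz^{-n_\ell}]$, $\ell\in J$, all
vanish, then $z^{-1}h$ is in the kernel of~\eqref{eq:mapT} for $(\bn;\bn)$, so $h=0$. By the
table, for $h=\wt\Phi$ these numbers vanish except for $h_{-N}=1$. For $h=H_\ell$ they
vanish except for $g_\ell$, which must therefore be nonzero. So \eqref{eq:expand} is the
only combination that has the same numbers as $f$, and it equals $f$.
\end{proof}

The coefficients $\rho_\ell=\rho_{\bn;\bn,\ell}$ and
$\gamma^{\ell j}=\gamma^{\ell j}_{\bn;\bn}$ of~\cite{KV} are defined by
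\begin{equation}\label{eq:rhogamma}
\Phi=\alpha\wt\Phi+\sum_{\ell\in J}\rho_\ell H_\ell,\qquad U_\ell-U_j=\gamma^{\ell j}\Phi .
\end{equation}
(There $\wt\Phi$ is written $\Phi^*_{\bn;\bn}$, and $\rho_\ell=0$ for $\ell\notin J$.) The
first identity is~\eqref{eq:expand} for $f=\Phi$, so
$\rho_\ell g_\ell=L_\ell[\Phi z^{-n_\ell}]$. The second holds by the uniqueness principle
for $(\bn;\bn)$. Note that $\gamma^{jj}=0$.

\begin{thm}\label{thm:ger}
Under~\eqref{eq:H}, the recurrence~\eqref{eq:nnr} holds for all $\bn$ and $j$, with
\begin{align}
a_{\bn,\ell}&=\frac{(1+\alpha_{\bn-\be_\ell;\bn-\be_\ell})(1-\alpha_{\bn-\be_\ell;\bn}^2)\,
\rho_{\bn;\bn,\ell}}{1+\alpha_{\bn;\bn}},\qquad\ell\in J,\label{eq:a}\\
b_{\bn,j}&=\sum_{\ell\in J}\rho_{\bn;\bn,\ell}\Big(\gamma^{\ell j}_{\bn;\bn}
+\frac{\alpha_{\bn-\be_\ell;\bn}}{1+\alpha_{\bn;\bn}}\Big)
-(1+\alpha_{\bn;\bn})\,\alpha_{\bn+\be_j;\bn}.\label{eq:b}
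\end{align}
If $n_j\ge1$, then also
\begin{equation}\label{eq:b2}
b_{\bn,j}=\sum_{\ell\in J}\rho_{\bn;\bn,\ell}\gamma^{\ell j}_{\bn;\bn}
+\alpha_{\bn;\bn-\be_j}-\alpha_{\bn+\be_j;\bn}
-\alpha_{\bn;\bn}\alpha_{\bn-\be_j;\bn}-\alpha_{\bn;\bn}\alpha_{\bn+\be_j;\bn}.
\end{equation}
\end{thm}

\begin{rem}
Formulas \eqref{eq:a} and~\eqref{eq:b2} are those of~\cite[Thm~10.3]{KV}.
Formula~\eqref{eq:b2} involves $\bn-\be_j$, whereas \eqref{eq:b} needs no restriction on
$n_j$. For $r=1$ we have $\rho_{n;n,1}=1-\alpha_{2n}^2$, and the classical relations of
Section~\ref{ss:classical} follow.
\end{rem}

\begin{proof}
Add $\wt\Phi$ to the first identity in~\eqref{eq:rhogamma} and divide by $1+\alpha$:
\begin{equation}\label{eq:key}
P_{\bn}=\wt\Phi+\frac1{1+\alpha}\sum_{\ell\in J}\rho_\ell H_\ell .
\end{equation}
Multiply by $z^{-1}$ and apply $S$. Since $S(z^{-1}P_{\bn})=xP_{\bn}$ and
$S(z^{-1}\wt\Phi)=S(z\Phi)$, we get
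\begin{equation}\label{eq:xP}
xP_{\bn}=S(z\Phi)+\frac1{1+\alpha}\sum_{\ell\in J}\rho_\ell\,S\Phi_{\bn-\be_\ell;\bn}.
\end{equation}
We compute the two kinds of terms on the right.

By the table, $f=z\Phi-U_j$ lies in $W_{\bn}$ and $f_{-N}=-\alpha_j^+$. For $\ell\in J$, the
functional $L_\ell[\,\cdot\,z^{-n_\ell}]$ annihilates both $z\Phi$ and $U_\ell$. It
therefore takes the same value on $f$ as on $U_\ell-U_j=\gamma^{\ell j}\Phi$, namely
$\gamma^{\ell j}\rho_\ell g_\ell$. Thus \eqref{eq:expand} reads
\begin{equation}\label{eq:id1}
z\Phi-U_j=-\alpha_j^+\wt\Phi+\sum_{\ell\in J}\rho_\ell\gamma^{\ell j}H_\ell,
\end{equation}
and \eqref{eq:images} gives
\begin{equation}\label{eq:first}
S(z\Phi)=P_{\bn+\be_j}
+\Big(\sum_{\ell\in J}\rho_\ell\gamma^{\ell j}-(1+\alpha)\alpha_j^+\Big)P_{\bn}.
\end{equation}

Next, $\Phi_{\bn-\be_\ell;\bn}$ and $\wt H_\ell$ both satisfy the relations of
$(\bn-\be_\ell;\bn-\be_\ell)$. Cancelling the power $z^{-N}$ and using the uniqueness
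principle, we find
\begin{equation}\label{eq:id2}
\Phi_{\bn-\be_\ell;\bn}-\alpha_\ell^-\wt H_\ell
=\big(1-(\alpha_\ell^-)^2\big)\Phi_{\bn-\be_\ell;\bn-\be_\ell}.
\end{equation}
By~\eqref{eq:images}, and by~\eqref{eq:sz2} at $\bn-\be_\ell$,
\begin{equation}\label{eq:second}
S\Phi_{\bn-\be_\ell;\bn}=\alpha_\ell^-P_{\bn}
+\big(1-(\alpha_\ell^-)^2\big)(1+\alpha_{\bn-\be_\ell;\bn-\be_\ell})P_{\bn-\be_\ell}.
\end{equation}
With \eqref{eq:first} and~\eqref{eq:second} inserted, \eqref{eq:xP} is the
recurrence~\eqref{eq:nnr} with the coefficients \eqref{eq:a} and~\eqref{eq:b}.

Finally, let $n_j\ge1$. Both $\Phi$ and $\wt H_j$ satisfy the relations of
$(\bn;\bn-\be_j)$, so the same cancellation gives
\begin{equation}\label{eq:id3}
\Phi-\alpha\wt H_j=\Phi_{\bn;\bn-\be_j}.
\end{equation}
Hence \eqref{eq:sz1} can be written as $P_{\bn}=\wt\Phi-\alpha H_j+\Phi_{\bn;\bn-\be_j}$.
Comparing the coefficients of $z^{-N+1}$ here and in~\eqref{eq:key}, we obtain
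\[
\frac1{1+\alpha}\sum_{\ell\in J}\rho_\ell\,\alpha_\ell^-
=\alpha_{\bn;\bn-\be_j}-\alpha\,\alpha_j^- .
\]
This turns \eqref{eq:b} into~\eqref{eq:b2}.
\end{proof}

\end{document}
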